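\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{claim}{\par\smallbreak\noindent\underline{\textsc{Claim}}. \rmfamily}{\smallbreak}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\oX}{\overline X}

\begin{document}

\title{Finiteness Theorems for Quasi-projective Manifolds Uniformized by Carath\'eodory Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

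\begin{abstract}
{\it Let $X$ be an $n$-dimensional quasi-projective manifold whose universal covering is strongly Carath\'eodory hyperbolic or is a bounded pseudoconvex domain. We show that $X$ is embedded by its integrable pluricanonical forms of a weight depending only on $n$. We deduce that such manifolds with bounded log-canonical volume form finitely many algebraic families, and that $X$ has the homotopy type of a cell complex whose number of cells is at most linear in the volume. These are analogues of the theorems of Wang and Gromov on locally symmetric spaces, with constants independent of the universal covering. The results hold whenever the universal covering is Stein and all subvarieties of $X$ are of log-general type.}
\end{abstract}

\section*{Introduction}

The volume of a locally symmetric space controls its topology. Consider a symmetric space of noncompact type and its manifold quotients of finite volume. By a theorem of Gromov \cite{BGS}, their Betti numbers are bounded linearly by the volume. By a theorem of H.-C. Wang \cite{Wang}, if there is no factor of dimension two or three, only finitely many of them have volume below a given bound. The proofs rely on nonpositive curvature or on the Lie group of isometries.

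In complex geometry, the Hermitian locally symmetric spaces belong to a much larger class. Following Wong and Yeung \cite{WY}, a complex manifold is \textit{Carath\'eodory hyperbolic} if its infinitesimal Carath\'eodory pseudo-metric is nondegenerate. It is \textit{strongly Carath\'eodory hyperbolic} if in addition the Carath\'eodory pseudo-distance is a complete distance, by which we mean that closed balls are compact. We are interested in quasi-projective manifolds uniformized by such manifolds, or by bounded pseudoconvex domains. They include the moduli spaces of curves with level structure and their closed algebraic submanifolds. By a theorem of Griffiths \cite{Gri}, they occur in every birational class.

For a connected quasi-projective manifold $X$ of dimension $n\geq1$, write $X=\oX-D$, where $\oX$ is a projective manifold and $D$ has simple normal crossings. Put
\[
\vol(X):=\vol(K_{\oX}+D),\qquad Q_m(X):=H^0(\oX,mK_{\oX}+(m-1)D).
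\]
The space $Q_m(X)$ consists of the holomorphic $m$-canonical forms $s$ on $X$ with $\int_X|s|^{2/m}<\infty$. For Hermitian locally symmetric spaces, $\vol(X)$ is proportional to the Riemannian volume, cf. \cite{Mum}.

\begin{definition}
We say that $X$ is Lang hyperbolic if every irreducible closed algebraic subvariety of $X$ of positive dimension, including $X$, is of log-general type.
\end{definition}

Wong and Yeung \cite[Conjecture 0.5]{WY}, extending a conjecture of Lang \cite{Lang}, predict that Kobayashi hyperbolic quasi-projective manifolds have this property. They prove it when the universal covering is strongly Carath\'eodory hyperbolic, so that $\vol(X)>0$ in that case. The purpose of this article is to show that $\vol(X)$ then determines $X$ up to finitely many families. We begin with a uniform embedding theorem of Baily--Borel type.

\begin{theorem}\label{emb}
For every $n$ there is an integer $m=m(n)$ with the following property. Let $X$ be a Lang hyperbolic quasi-projective manifold of dimension $n$ whose universal covering is Stein. Then $Q_m(X)$ defines an isomorphism
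\[
X\xrightarrow{\ \sim\ } Z-\Pi,
\]
where $Z\subset\bP^N$ is a projective variety of degree at most $m^n\vol(X)$ and $\Pi\subset\bP^N$ is a linear subspace, possibly empty.
\end{theorem}

\noindent
From this we obtain the analogues of the theorems of Wang and Gromov.

\begin{theorem}[Main Theorem]\label{main}
Consider the Lang hyperbolic quasi-projective manifolds $X$ of dimension $n$ whose universal covering is Stein.
\begin{enumerate}
\item[(i)] For each $v>0$, those with $\vol(X)\leq v$ are fibres of finitely many families $\mathcal X_i-\mathcal D_i\to T_i$. Here $T_i$ is a smooth connected variety, $\mathcal X_i\to T_i$ is smooth and projective, and $\mathcal D_i$ has relative simple normal crossings. In particular they have finitely many diffeomorphism types, and their volumes take finitely many values.
\item[(ii)] There is a constant $C(n)$ such that each $X$ is homotopy equivalent to a CW complex with at most $C(n)\vol(X)$ cells. In particular the Betti numbers of $X$ over any field have sum at most $C(n)\vol(X)$, and $\pi_1(X)$ has a presentation with at most $C(n)\vol(X)$ generators and relations.
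\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
The conclusions of Theorems \ref{emb} and \ref{main} hold for the $n$-dimensional quasi-projective manifolds whose universal covering is strongly Carath\'eodory hyperbolic or is a bounded pseudoconvex domain in $\bC^n$.
\end{corollary}

\noindent
The universal covering is allowed to vary. For instance, only finitely many groups $\Gamma$ act freely and properly on some bounded pseudoconvex domain $\Omega\subset\bC^n$ with $\Omega/\Gamma$ quasi-projective of volume at most $v$. Neither hypothesis of Theorem \ref{main} can be omitted (Proposition \ref{ex}). The constants are not explicit, because the constant that we take from \cite{HMX14} is not. We prove nothing here about the implication from Lang hyperbolicity to Kobayashi hyperbolicity.
\bigskip

Let us describe the proof. The difficulty is that nothing is assumed about $D$. The divisor $K_{\oX}+D$ need not be nef, and the Cartier indices of its minimal models are not under control. So integrality gives no lower bound for the degrees of subvarieties.

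We run the minimal model program for $K_{\oX}+(1-\varepsilon)D$, where $\varepsilon$ depends only on $n$. The Stein covering forces the complement of $X$ to remain a divisor at each step (Proposition \ref{pure}). This lets us recover the whole boundary of a log canonical centre in the adjunction formula, and Lang hyperbolicity then bounds the volume of the centre from below (Proposition \ref{key}). The bound is used twice. It shows that the program never modifies $X$, and it makes the method of Angehrn and Siu work at every point of $X$. Next, $L^2$-extension on Riemann domains produces forms of bounded weight which make the embedding proper outside a linear subspace (Proposition \ref{proper}). Finally, the cells in Theorem \ref{main}(ii) correspond to critical points of linear functions. These are common zeros of pluricanonical forms of bounded weight, which is why their number is linear in the volume.
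\bigskip

We now discuss related work. For compact $X$ the results follow from the classical theory of manifolds with ample canonical bundle, so the content lies in the noncompact case. Ampleness of the canonical bundle of compact Kobayashi hyperbolic manifolds is the subject of the recent preprints \cite{OAI,QT}, which we do not use. Algebro-geometric finiteness results for noncompact ball quotients are due to Hwang \cite{Hw} and Di Cerbo--Di Cerbo \cite{DD}. For noncompact arithmetic locally symmetric spaces, Gelander \cite{Gel} proves a stronger form of Theorem \ref{main}(ii), in which the attaching maps are also controlled. Lu--Zhang \cite{LZ} and Svaldi \cite{Sv} deduce positivity of $K_{\oX}+D$ from hyperbolicity of $X$ and of all strata of $D$. The idea of combining the method of Angehrn--Siu \cite{AS} with adjunction is due to Tsuji \cite{Ts}, Hacon--McKernan \cite{HM} and Takayama \cite{Ta}. It gives separation of general points. Its logarithmic form, due to Hacon--McKernan--Xu \cite{HMX14}, is an input to our proof. That birational statement does not by itself imply finiteness, as Proposition \ref{ex} shows.

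\tableofcontents

\section{Stein coverings and geometric consequences}

Throughout, $X=\oX-D$ is as in the introduction and $\pi:M\to X$ is its universal covering. A singular variety $V$ is of log-general type if $\vol(V')>0$ for a proper resolution $V'\to V$. We use the terms lc (log canonical), klt (Kawamata log terminal), lc place and lc centre as in \cite{KM,Kol}.

\subsection{Integrable pluricanonical forms}

Write $Q_b=Q_b(X)$. The description of $Q_b$ by integrability is due to Sakai \cite{Sa}, and shows that $Q_b$ does not depend on $\oX$. We have $Q_a\cdot Q_b\subset Q_{a+b}$. For $s_0,\dots,s_n\in Q_b$ with $s_0\neq0$, the Wronskian
\begin{equation}\label{wr}
w(s_0,\dots,s_n):=s_0^{\,n+1}\,d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)
\end{equation}
is a holomorphic section of $K_{\oX}+(n+1)(bK_{\oX}+(b-1)D)$. Hence it belongs to $Q_{(n+1)b+1}$. Let $\Phi_b$ be the rational map defined by $Q_b$.

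\begin{lemma}\label{bez}
Suppose that $Q_b$ has no base point on $X$ and that $\Phi_b$ is injective on $X$. Then the closure $Z$ of $\Phi_b(X)$ has degree at most $b^n\vol(X)$. Any subset of $Q_b$ has at most $b^n\vol(X)$ isolated common zeros in $X$.
\end{lemma}

\begin{proof}
Resolve the base locus of $Q_b$ on $\oX$. The degree of $Z$ is the volume of the moving part, so it is at most $\vol(b(K_{\oX}+D))$.

Let $x_1,\dots,x_k$ be isolated common zeros of a subset of $Q_b$. They are isolated common zeros of $n$ general elements of its span. After a small perturbation of these $n$ elements in $Q_b$, there is still a common zero near each $x_i$. Since $n$ general elements of $Q_b$ have exactly $\deg Z$ common zeros in $X$, we get $k\leq\deg Z$.
\end{proof}

\begin{theorem}[Hacon--McKernan--Xu {\cite[Theorem 1.3]{HMX14}}]\label{hmx}
Let $I\subset[0,1]$ satisfy the descending chain condition. There is an integer $r=r(n,I)>0$ such that $|\lfloor r(K_V+B)\rfloor|$ defines a birational map for every projective lc pair $(V,B)$ of dimension at most $n$ with coefficients in $I$ and with $K_V+B$ big.
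\end{theorem}

For the rest of the article, let $r\geq2$ be such an integer for $I=\{1-1/k:k\geq1\}$, and put $\varepsilon:=1/r$. Both depend only on $n$.

\begin{corollary}\label{low}
Let $V$ be a projective manifold of dimension $d$, where $1\leq d\leq n$. Let $B$ be a reduced simple normal crossing divisor with $K_V+B$ big. Then $\vol(K_V+(1-\varepsilon)B)\geq r^{-d}$.
\end{corollary}

\begin{proof}
The divisor $K_V+(1-1/k)B$ is big for large $k$, and $\lfloor r(1-1/k)\rfloor\leq r-1$. So $|rK_V+(r-1)B|$ defines a birational map, and this divisor has volume at least $1$.
\end{proof}

\subsection{Bounded plurisubharmonic functions}

For strongly Carath\'eodory hyperbolic coverings, the next statement is the main theorem of \cite{WY}. For compact $X$ it is due to Boucksom and Diverio \cite{BD}. We give a short proof along the same lines in order to include all bounded domains.

\begin{proposition}\label{langhyp}
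If $M$ carries a smooth bounded strictly plurisubharmonic function $\varphi$, then $X$ is Lang hyperbolic.
\end{proposition}

\begin{proof}
Let $V'=\overline{V'}-B$ be a resolution of a $d$-dimensional subvariety of $X$, where $\overline{V'}$ is a projective manifold and $B$ has simple normal crossings. The universal covering $\widetilde V$ of $V'$ carries a complete K\"ahler metric. The pull-back of $\varphi$ to $\widetilde V$ is bounded and plurisubharmonic, and it is strictly plurisubharmonic near a general point $x$.

Take coordinates $z$ centred at $x$ and a cutoff function $\chi$ equal to $1$ near $x$. Apply the $L^2$-estimates of \cite{Dem} with the weight $k\varphi+(d+1)\chi\log|z|^2$ for large $k$. They show that the square-integrable holomorphic $d$-forms on $\widetilde V$ generate $1$-jets at $x$. The Bergman kernel of $\widetilde V$ therefore descends to a singular metric on $K_{V'}$ with semipositive curvature, and this curvature is smooth and positive on a nonempty open set.

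Suppose that $B=\{z_1\cdots z_j=0\}$ in a chart. The polydisk centred at $z$, with radii $|z_i|/2$ for $i\leq j$ and fixed radii for $i>j$, lifts injectively to $\widetilde V$. By the sub-mean-value inequality, the coefficient of the Bergman kernel is $O(|z_1\cdots z_j|^{-2})$. Thus the weight of the metric in a frame of $K_{\overline{V'}}+B$ is bounded above, and it extends plurisubharmonically across $B$. By \cite[Theorem 1.2]{Bou}, the volume of a line bundle is at least $\int T_{ac}^d$ for every closed positive current $T$ in its first Chern class. Hence $K_{\overline{V'}}+B$ is big.
\end{proof}

\subsection{The boundary of a klt compactification}

\begin{proposition}\label{pure}
Suppose that $M$ is Stein. Let $(Y,\Theta)$ be a klt pair such that $Y$ contains $X$ as a dense Zariski open subset. Then every irreducible component of $Y-X$ is a divisor.
\end{proposition}

\begin{proof}
Otherwise there is a point $y\in Y-X$ near which $Y-X$ has codimension at least two. By Braun's theorem \cite{Bra}, a klt point has arbitrarily small connected neighbourhoods $B$ with $\pi_1(B_{\rm reg})$ finite. The set $B\cap X$ is obtained from $B_{\rm reg}$ by removing an analytic set of codimension at least two. So $\pi_1(B\cap X)$ is finite too.

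By the Grauert--Remmert theorem, the universal covering $B'\to B\cap X$ extends to a finite surjective map $q:\widehat B\to B$ with $\widehat B$ normal. The complement of $B'$ in $\widehat B$ has codimension at least two. Embed $M$ as a closed submanifold of some $\bC^N$. The map $B'\to X$ lifts to $M$, and by normality the lift extends to a holomorphic map $h:\widehat B\to M$. By continuity $\pi\circ h=q$. Hence $y\in q(\widehat B)\subset X$, a contradiction.
\end{proof}

\subsection{$L^2$-theory and proper maps}

We need the following special case of an extension theorem of Ohsawa.

\begin{theorem}[Ohsawa \cite{Oh}]\label{ot}
Let $U$ be a Stein manifold and $z:U\to\bC^n$ a local biholomorphism. Let $d\lambda$ be the pull-back of Lebesgue measure and $\psi$ a continuous plurisubharmonic function on $U$. For each $x\in U$ there is a holomorphic function $f$ on $U$ with $f(x)=1$ and
\[
\int_U\frac{|f|^2e^{-\psi}}{(1+|z-z(x)|^2)^{n+1}}\,d\lambda\leq C_n\,e^{-\psi(x)}.
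\]
\end{theorem}

For a pluricanonical form $\sigma$, put $X_\sigma=\{x\in X:\sigma(x)\neq0\}$.

\begin{proposition}\label{proper}
Suppose that $M$ is Stein. Let $s_0,\dots,s_n\in Q_b$ have Wronskian $w\not\equiv0$. Put $\sigma=s_0w$ and $m=2(n+2)b+2$. Then the functions $\tau/\sigma^2$, where $\tau$ runs over a basis of $Q_m$, define a proper map from $X_\sigma$ to an affine space.
\end{proposition}

\begin{proof}
On $U=X_\sigma$, the map $z=(s_1/s_0,\dots,s_n/s_0)$ is a local biholomorphism with finite fibres. For $x\in U$, let $\delta(x)$ be the supremum of the numbers $\rho\leq1$ such that $z$ maps a neighbourhood of $x$ biholomorphically onto the ball of radius $\rho$ about $z(x)$.

The manifold $\pi^{-1}(U)$ is the complement of a hypersurface in $M$, so it is a Stein Riemann domain over $\bC^n$. Since balls are simply connected, its truncated boundary distance is $\delta\circ\pi$. Therefore the continuous function $-\log\delta$ is plurisubharmonic, see \cite[\S5.4]{Hor}.

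The sets
\begin{equation}\label{cpt}
\{x\in U:|z(x)|\leq R,\ \delta(x)\geq c\},\qquad R,c>0,
\end{equation}
are compact. Indeed, let $x_j$ be a sequence in such a set with $z(x_j)\to a$. For large $j$, the ball of radius $c/2$ about $x_j$ contains a point of the finite set $z^{-1}(a)$. So a subsequence converges to one of these points. It follows that $|z|^2-\log\delta$ is a strictly plurisubharmonic exhaustion, and $U$ is Stein.

Let $E=\oX-U$, regarded as a reduced divisor. Near a smooth point of $E$, choose coordinates in which $E=\{t=0\}$. The map $z$, its first two derivatives and the inverse of its Jacobian matrix are rational and are regular on $U$. So they are $O(|t|^{-a})$ for an integer $a$ independent of the chosen point of $E$. The inverse function theorem on balls of radius $|t|/2$ then gives $\delta\geq c|t|^{a'}$, with $a'>0$ also independent of the point. Put $\eta=1/a'$, and let $\mathcal H$ be the Hilbert space of holomorphic functions on $U$ with
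\[
\|f\|^2:=\int_U|f|^2\,\delta^{\eta}\,(1+|z|^2)^{-n-1}\,d\lambda<\infty.
\]

\begin{claim}
If $f\in\mathcal H$, then $f\sigma^2\in Q_m$.
\end{claim}

\noindent
To see this, trivialize $A=bK_{\oX}+(b-1)D$ near a smooth point of $E$. Up to a constant, the measure $(1+|z|^2)^{-n-1}d\lambda$ equals $|w|^2/(\sum_i|s_i|^2)^{n+1}$, which is at least a constant multiple of $|w|^2$. Hence $|t|\,|fw|^2$ is locally integrable, and $fw$ has at most a simple pole along $t=0$. By Hartogs' theorem, $fw$ is a section of $K_{\oX}+(n+1)A+E$. The form $\sigma$ vanishes on every component of $E$ not contained in $D$. So $f\sigma^2=(fw)s_0\sigma$ is a section of $2K_{\oX}+2(n+2)A+D$. This divisor equals $mK_{\oX}+(m-2n-5)D$, which proves the Claim.
\smallskip

In particular $\mathcal H$ has a finite orthonormal basis $f_1,\dots,f_k$. Theorem \ref{ot} with $\psi=-\eta\log\delta$ gives constants $c_R>0$ such that
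\[
\sum_j|f_j(x)|^2=\sup_{0\neq f\in\mathcal H}\frac{|f(x)|^2}{\|f\|^2}\geq c_R\,\delta(x)^{-\eta}\qquad\text{when }|z(x)|\leq R.
\]
By the compactness of \eqref{cpt}, the map $(z,f_1,\dots,f_k)$ is proper. Its components have the form $\tau/\sigma^2$ with $\tau\in Q_m$, by the Claim and the identity $z_i\sigma^2=s_iw\sigma$. The proposition follows.
\end{proof}

\section{Pluricanonical embeddings and finiteness}

In \S\S\ref{s1}--\ref{s3}, we assume that $X$ is Lang hyperbolic and that $M$ is Stein.

\subsection{Volumes of log canonical centres}\label{s1}

\begin{definition}
An admissible compactification of $X$ is a normal $\bQ$-factorial projective variety $Y$ containing $X$ as a dense open subset, such that $Y-X$ is the support of a reduced divisor $D_Y$ and $(Y,(1-\varepsilon)D_Y)$ is klt. We write $L_Y:=K_Y+(1-\varepsilon)D_Y$.
\end{definition}

We recall the adjunction formula for lc centres. Let $Y$ be a normal projective variety and $\Theta\geq0$ a $\bQ$-divisor with $K_Y+\Theta$ $\bQ$-Cartier. A subvariety $V$ is an \textit{exceptional lc centre} if, near its generic point, $(Y,\Theta)$ is lc and has exactly one lc place $S$, whose centre is $V$. The pair need not be lc elsewhere. On a log resolution $g:W\to Y$ containing $S$, write
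\begin{equation}\label{crep}
K_W+S+\Gamma=g^*(K_Y+\Theta).
\end{equation}
Let $p:S\to V^\nu$ be the induced map to the normalization of $V$. For a prime divisor $P\subset V^\nu$, let $t_P$ be the largest real number $t$ such that $(S,\Gamma|_S+t\,p^*P)$ is sub-lc over the generic point of $P$. The \textit{discriminant} is $B:=\sum_P(1-t_P)P$.

\begin{theorem}[Kawamata \cite{Kaw}, Ambro \cite{Amb}; see {\cite[Theorem 8.6.1]{Kol}}]\label{adj}
In this situation $B$ is effective, and
\[
(K_Y+\Theta)|_{V^\nu}\sim_{\bQ}K_{V^\nu}+B+J,
\]
where $J$ is the push-forward of a nef $\bQ$-divisor on a resolution of $V^\nu$.
\end{theorem}

\begin{proposition}\label{key}
Let $Y$ be an admissible compactification and $\Delta\geq0$ a $\bQ$-divisor on $Y$. Let $V\subset Y$ be an irreducible subvariety of dimension $d>0$ which meets $X$. Suppose that $(X,\Delta)$ is lc at the generic point of $V$ and has $V\cap X$ as an lc centre. Then
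\[
\vol\big((L_Y+\Delta)|_{V^\nu}\big)\geq r^{-d}.
\]
\end{proposition}

\begin{proof}
By tie-breaking at the generic point of $V$ (see \cite[\S8.7]{Kol}), there are effective $\bQ$-divisors, with numerical class arbitrarily close to that of $\Delta$, for which $V$ is an exceptional lc centre. Since the volume is continuous, we may assume that $\Delta$ has this property.

As $V\not\subset D_Y$, the variety $V$ is an exceptional lc centre of $\Theta_c:=cD_Y+\Delta$ for every rational $c\in[0,1]$. Fix a log resolution $g$ of $(Y,D_Y+\Delta)$ containing $S$. Let $\Gamma_c$ be given by \eqref{crep} for $\Theta_c$, and let $B_c$ be the discriminant. Since $D_Y$ is $\bQ$-Cartier, we have $\Gamma_c|_S=\Gamma_0|_S+c\,p^*(D_Y|_{V^\nu})$. Hence $B_c=B_0+cD_Y|_{V^\nu}$. By Theorem \ref{adj} both $B_0$ and $B_1$ are effective, and so
\begin{equation}\label{conv}
B_{1-\varepsilon}=\varepsilon B_0+(1-\varepsilon)B_1\geq(1-\varepsilon)B_1\geq0.
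\end{equation}
Let $D_V$ be the reduced preimage of $D_Y$ in $V^\nu$. It is a divisor.

\begin{claim}
$B_1\geq D_V$.
\end{claim}

\noindent
Let $P$ be a component of $D_V$, let $q\in P$ be a general point, and let $y\in D_Y$ be its image. Let $F$ be the union of the components of $\Gamma_1$ with coefficient at least $1$. It contains the strict transform of $D_Y$, so it meets $g^{-1}(y)$. By the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}, the set $(S\cup F)\cap g^{-1}(y)$ is connected. The set $p^{-1}(q)$ is nonempty, and it is open and closed in $S\cap g^{-1}(y)$. It must therefore meet $F$.

Thus some component $T$ of $S\cap F$ satisfies $p(T)\supset P$. Since $V$ is an exceptional centre, $g(F)$ does not contain $V$, and so $p(T)=P$. The coefficient of $T$ in $\Gamma_1|_S$ is at least $1$. Hence $t_P\leq0$, which proves the Claim.
\smallskip

Take a log resolution $\mu:V'\to V^\nu$ of $(V^\nu,D_V)$ on which the divisor $J$ for $\Theta_{1-\varepsilon}$ is the push-forward of a nef $\bQ$-divisor $J'$. Let $B'$ be the reduced preimage of $D_V$. Since $Y-X=\Supp D_Y$, the map $V'-B'\to V\cap X$ is a proper resolution. By Lang hyperbolicity, $K_{V'}+B'$ is big. By \eqref{conv} and the Claim,
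\[
\mu_*\big(K_{V'}+(1-\varepsilon)B'+J'\big)\leq K_{V^\nu}+B_{1-\varepsilon}+J\sim_{\bQ}(L_Y+\Delta)|_{V^\nu}.
\]
Sections push forward injectively, and adding a nef divisor does not decrease the volume. So the volume of the right side is at least $\vol(K_{V'}+(1-\varepsilon)B')$. Corollary \ref{low} concludes the proof.
\end{proof}

\subsection{An ample model containing $X$}\label{s2}

\begin{lemma}\label{contr}
Let $Y$ be an admissible compactification and $f:Y\to Y'$ a birational morphism to a normal projective variety. If $-L_Y$ is $f$-nef, then the exceptional locus of $f$ is disjoint from $X$.
\end{lemma}

\begin{proof}
Otherwise, by Zariski's main theorem, some fibre $f^{-1}(y')$ has an irreducible component $V$ of positive dimension which meets $X$. Let $t$ be the log canonical threshold of the ideal $\mathfrak m_{y'}\mathcal O_Y$ at the generic point of $V$. Choose an ample divisor $H$ on $Y'$ with $\mathfrak m_{y'}\otimes\mathcal O(H)$ globally generated. Take general members $G_1,\dots,G_k$ of this system with $k>t$, and put $\Delta=\frac tk\sum_i f^*G_i$.

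Near the generic point of $V$, Bertini's theorem shows that $(X,\Delta)$ is lc, is not klt along $V$, and is klt outside $V$. So Proposition \ref{key} applies, and $(L_Y+\Delta)|_{V^\nu}$ is big. But $f^*H$ is trivial on $V$, so $-(L_Y+\Delta)|_{V^\nu}$ is nef. This is a contradiction.
\end{proof}

\begin{proposition}\label{model}
There are an admissible compactification $Y$, a birational morphism $f:Y\to Y_0$ to a normal projective variety, and an ample $\bQ$-Cartier divisor $L$ on $Y_0$ with $L_Y\sim_{\bQ}f^*L$. The exceptional locus of $f$ is disjoint from $X$, and $L^n\geq r^{-n}$.
\end{proposition}

\begin{proof}
The compactification $\oX$ is admissible, and $\vol(L_{\oX})\geq r^{-n}$ by Corollary \ref{low}. For a projective $\bQ$-factorial klt pair with big log canonical divisor, a finite sequence of divisorial contractions and flips makes that divisor nef \cite{BCHM}. Apply this to $(\oX,(1-\varepsilon)D)$.

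We show by induction that each variety in the sequence is an admissible compactification, whose boundary is the strict transform of $D$. By Lemma \ref{contr}, the exceptional locus of the next contraction avoids $X$. So the next variety again contains $X$ as an open subset. It is $\bQ$-factorial and the new pair is klt. By Proposition \ref{pure}, the complement of $X$ in it is a divisor. No step extracts a divisor, so this complement is the strict transform of $D$.

Let $Y$ be the last variety. Then $L_Y$ is nef and big, with $L_Y^n=\vol(L_{\oX})$. By the base-point-free theorem \cite[Theorem 3.3]{KM} it is semiample, and so defines $f$ and $L$. Lemma \ref{contr} applies to $f$ as well.
\end{proof}

From now on we regard $X$ as an open subset of $Y_0$. Let $\Delta\sim_{\bQ}\lambda L$ be effective. Let $V\subset Y_0$ be the closure of an lc centre of $(X,\Delta)$ of dimension $d>0$, at whose generic point the pair is lc. Proposition \ref{key}, applied to $f^*\Delta$, gives
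\begin{equation}\label{deg}
(1+\lambda)^d\,L^d\cdot V\geq r^{-d}.
\end{equation}
By Proposition \ref{model}, this inequality also holds for $V=Y_0$.

\subsection{Separation of points and tangent vectors}\label{s3}

The next proof is the induction of Angehrn and Siu \cite{AS}, cf. \cite[\S10.4]{Laz}. We give it in full because \eqref{deg} is available only for lc centres. Put $\Lambda=(1+(n+1)r)^{n+1}$.

\begin{lemma}\label{isol}
Let $x\in X$, and let $\Delta_0\sim_{\bQ}\lambda_0L$ be an effective $\bQ$-divisor with $(X,\Delta_0)$ klt at $x$. Then there is a $\bQ$-divisor $\Delta\geq\Delta_0$ with $\Delta\sim_{\bQ}\lambda L$ and $1+\lambda\leq\Lambda(1+\lambda_0)$, such that $x$ is an isolated point of the non-klt locus of $(X,\Delta)$.
\end{lemma}

\begin{proof}
Suppose that $\Delta=\Delta_0+\Delta_1\sim_{\bQ}\lambda L$ is lc at $x$, where $\Delta_1\geq0$. Let $V$ be the closure of an lc centre through $x$, of dimension $d$. At the start of the induction we take instead $\Delta_1=0$ and $V=Y_0$. Put $A=(n+1)r(1+\lambda)L$. If $d>0$, then \eqref{deg} gives $A^d\cdot V>d^d$.

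We construct an effective divisor $G\sim_{\bQ}A$ such that $(X,\Delta+G)$ is not lc at $x$. Below, $k$ is large and divisible.

\smallskip\noindent
\underline{The case $d=n$}. Since $A^n>n^n$, there is a section $\sigma$ of $kA$ vanishing to order greater than $kn$ at $x$. Take $G=\frac1k\dv\sigma$.

\smallskip\noindent
\underline{The case $d=0$}. Take $G=\frac1k\dv\sigma$, where $\sigma$ is a general section of $\mathfrak m_x\otimes\mathcal O(kA)$.

\smallskip\noindent
\underline{The case $0<d<n$}. We may assume that $H^0(Y_0,kA)\to H^0(V,kA)$ is surjective and that $\mathcal I_V\otimes\mathcal O(kA)$ is globally generated. Choose a smooth affine curve $T$, a point $0\in T$, and a map $\gamma:T\to V\cap X$ with $\gamma(0)=x$ which passes through a general point of $V$.

Since $A^d\cdot V>d^d$, a dimension count over $\bC(T)$ gives a family of sections of $kA|_V$ vanishing to order greater than $kd$ at $\gamma(t)$ for general $t$. After rescaling the family and shrinking $T$, it is regular and no member is identically zero. Lift it to a family $\sigma_t\in H^0(Y_0,kA)$, and add to all $\sigma_t$ one general section of $\mathcal I_V\otimes\mathcal O(kA)$. Put $G_t=\frac1k\dv\sigma_t$.

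Let $S$ be an lc place with centre $V$ on a log resolution of $(X,\Delta)$. For general $t$, the fibre of $S$ over $\gamma(t)$ has codimension $d$ in $S$. Its generic points lie on no other component of the crepant pull-back of $\Delta$. The pull-back of $G_t$ to $S$ has multiplicity greater than $d$ along this fibre, so it is not lc there. By adjunction to $S$, the pair $(X,\Delta+G_t)$ is not lc at $\gamma(t)$. By the lower semicontinuity of log canonical thresholds in families \cite[\S9.5.D]{Laz}, $(X,\Delta+G_0)$ is not lc at $x$. Take $G=G_0$.

\smallskip
In each case, for small rational $\eta>0$, the divisor $\Delta_\eta=\Delta_0+(1-\eta)\Delta_1$ is klt at $x$, while $\Delta_\eta+G$ is not lc at $x$. So there is a rational $c\in(0,1)$ such that $\Delta'=\Delta_\eta+cG$ is lc but not klt at $x$. We have $\Delta'\geq\Delta_0$ and $\Delta'\sim_{\bQ}\lambda'L$, where
\[
1+\lambda'\leq(1+(n+1)r)(1+\lambda).
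\]
If $d<n$, then $kG$ is a general member of a linear system with no base point outside $V$. By Bertini's theorem, the non-klt locus of $\Delta'$ near $x$ lies in $V\cap\Supp G$. For $d=0$ this finishes the proof. For $0<d\leq n$, every lc centre of $\Delta'$ through $x$ has dimension less than $d$, and we repeat the construction with $\Delta'$. There are at most $n+1$ steps.
\end{proof}

\begin{proposition}\label{imm}
There is an integer $b_0=b_0(n)$ such that, for every $b\geq b_0$, the space $Q_b$ has no base point on $X$ and $\Phi_b$ is an injective immersion on $X$.
\end{proposition}

\begin{proof}
Choose a resolution $g:W\to Y$ which is an isomorphism over $X$, such that $D_W=W-X$ has simple normal crossings. Since $(Y,(1-\varepsilon)D_Y)$ is klt,
\[
K_W+D_W\sim_{\bQ}g^*f^*L+N,
\]
where $N$ is effective and supported on $D_W$.

Let $E\sim_{\bQ}\lambda(K_W+D_W)$ be effective, let $b-1>\lambda$, and put $E'=E+(b-1-\lambda)N$. Then
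\[
(b-1)(K_W+D_W)-E'\sim_{\bQ}(b-1-\lambda)g^*f^*L
\]
is nef and big. Let $\mathcal J(E')$ be the multiplier ideal. Nadel's vanishing theorem \cite[Theorem 9.4.8]{Laz} shows that $Q_b=H^0(W,K_W+(b-1)(K_W+D_W))$ surjects onto the sections over the zero scheme of $\mathcal J(E')$. On $X$ we have $\mathcal J(E')=\mathcal J(E)$. Hence:
\begin{quote}
$(*)$ At finitely many isolated points of the non-klt locus of $(X,E)$, we can prescribe the class modulo $\mathcal J(E)$ of an element of $Q_b$, and require it to vanish on the rest of that locus.
\end{quote}
An effective divisor $\Delta\sim_{\bQ}\lambda L$ on $Y_0$ gives such a divisor $E=g^*f^*\Delta+\lambda N$, which agrees with $\Delta$ on $X$.

Put $b_1=\Lambda^2+1$ and let $x\in X$. Lemma \ref{isol} with $\Delta_0=0$ gives a divisor $\Delta_x$ whose non-klt locus has $x$ as an isolated point. By $(*)$, $x$ is not a base point of $Q_{b_1}$. For $x'\neq x$ close to $x$, the pair $(X,\Delta_x)$ is klt at $x'$. Apply Lemma \ref{isol} at $x'$ with $\Delta_0=\Delta_x$. The resulting divisor has $1+\lambda\leq\Lambda^2$ and is still not klt at $x$. By $(*)$, some element of $Q_{b_1}$ vanishes at $x$ and not at $x'$. Thus the fibres of $\Phi_{b_1}$ on $X$ are discrete, and hence finite.

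Now let $x\neq y$ be any two points of $X$. Take $k>n+1$ general elements of $Q_{b_1}$ vanishing at $x$, and regard them as sections of $b_1(K_W+D_W)$. Let $E_x$ be the average of their divisors. Define $E_y$ in the same way, and put $E=(n+1)(E_x+E_y)$. By Bertini's theorem, the non-klt locus of $(X,E)$ lies in the fibres of $\Phi_{b_1}$ through $x$ and $y$, so it is finite. Since $E$ has multiplicity at least $n+1$ at $x$ and at $y$, we have $\mathcal J(E)\subset\mathfrak m_x^2\cap\mathfrak m_y^2$. By $(*)$, the space $Q_b$ generates $1$-jets at $x$ and $y$ simultaneously for all $b\geq b_0:=2(n+1)b_1+2$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{emb}}

\begin{proof}
Put $m=2(n+2)b_0+2$. Let $\Sigma$ be the set of nonzero forms $\sigma=s_0\,w(s_0,\dots,s_n)$ with $s_i\in Q_{b_0}$. By Proposition \ref{imm}, the open sets $X_\sigma$ with $\sigma\in\Sigma$ cover $X$. Each $\sigma^2$ belongs to $Q_m$, so it is a linear form on the target $\bP^N$ of $\Phi_m$. Let $\Pi$ be the common zero set of these linear forms.

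The map $\Phi_m:X\to\bP^N-\Pi$ is an injective immersion by Proposition \ref{imm}. The affine spaces $\{\sigma^2\neq0\}$ cover $\bP^N-\Pi$, and their preimages are the sets $X_\sigma$. By Proposition \ref{proper}, $\Phi_m$ is proper over each of them. Hence $\Phi_m$ is a closed embedding into $\bP^N-\Pi$. Its image is therefore $Z-\Pi$, where $Z$ is the closure of the image. Lemma \ref{bez} bounds the degree of $Z$.
\end{proof}

\subsection{Finiteness and topological complexity}

We recall the affine form of the Lefschetz theorem, see \cite{STV,Tib}. Let $U\subset\bC^N$ be a closed algebraic submanifold of pure dimension $k\geq1$. Let $\ell$ be a general linear function and $c$ a general constant. Then $\ell|_U$ has finitely many critical points, all nondegenerate. Up to homotopy, $U$ is obtained from $U\cap\{\ell=c\}$ by attaching one $k$-cell for each of them. There is no contribution from infinity, because every hyperplane $\{\ell=\text{const}\}$ is transversal to the strata at infinity of the closure of $U$.

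\subsubsection*{Proof of Theorem \ref{main}}

\begin{proof}
Write $X=Z-\Pi\subset\bP^N$ as in Theorem \ref{emb}.

\smallskip
(i). We have $\deg Z\leq m^nv$. Since $Z$ spans $\bP^N$, we also have $N\leq\deg Z+n-1$. By the existence of Chow varieties, the pairs $(Z,\Pi)$ occur among the fibres of a pair of closed families $(\mathcal Z,\mathcal P)$ over a base $T$ of finite type. Let $T^0\subset T$ be the set of points which arise from our manifolds.

We use Noetherian induction on $T$. We may assume that $T$ is irreducible and that $T^0$ is dense. Give $\mathcal Z$ its reduced structure. After shrinking $T$, we may assume that $T$ is smooth and that $\mathcal Z\to T$ is flat with reduced fibres. Since $T^0$ is dense, we may further assume that the fibres are irreducible and that $\mathcal Z-\mathcal P$ is smooth over $T$. Take a resolution $\mathcal X\to\mathcal Z$ which is an isomorphism over $\mathcal Z-\mathcal P$, such that the complement $\mathcal D$ of this open set has simple normal crossings. By generic smoothness, $(\mathcal X,\mathcal D)$ is a family of the required kind over a dense open subset of $T$. The induction hypothesis applies to the rest of $T$.

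In each family the fibres $\mathcal X_t-\mathcal D_t$ are diffeomorphic, by Ehresmann's theorem for normal crossing pairs. The number $\vol(K_{\mathcal X_t}+\mathcal D_t)$ is independent of $t$ in any such family by \cite[Theorem 1.8]{HMX13}. This proves (i).

\smallskip
(ii). Take general linear forms $t_0,\dots,t_n\in Q_m$ vanishing on $\Pi$. They have no common zero on $X$. Each $X_{t_j}=Z-\{t_j=0\}$ is a closed submanifold of an affine space.

Fix a nonempty subset $I\subset\{0,\dots,n\}$, and put
\[
X_I=\bigcap_{j\in I}X_{t_j},\qquad t=\prod_{j\in I}t_j,\qquad l=m|I|.
\]
Then $X_I$ is a closed submanifold of the product of the corresponding affine spaces. Every affine-linear function on this product restricts to a function $\tau/t$ with $\tau\in Q_l$. For any $n$ such functions $u_1,\dots,u_n$, formula \eqref{wr} shows that
\begin{equation}\label{jac}
t^{n+1}du_1\wedge\dots\wedge du_n\in Q_{(n+1)l+1}.
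\end{equation}

Choose general affine-linear functions $\ell_1,\dots,\ell_n$, and put $U_k=X_I\cap\{\ell_1=\dots=\ell_{n-k}=0\}$. Let $\alpha_0$ be the number of points of $U_0$. For $k\geq1$, let $\alpha_k$ be the number of critical points of $\ell_{n-k+1}$ on $U_k$. By the Lefschetz theorem, $X_I=U_n$ has the homotopy type of a CW complex with $\alpha_0+\dots+\alpha_n$ cells.

The points counted by $\alpha_k$ are the common zeros in $X_I$ of $t\ell_1,\dots,t\ell_{n-k}\in Q_l$ and, when $k\geq1$, of all the forms
\[
t^{n+1}d\ell_1\wedge\dots\wedge d\ell_{n-k+1}\wedge du_1\wedge\dots\wedge du_{k-1},
\]
where the $u_i$ are coordinate functions. By \eqref{jac}, suitable powers of all these forms lie in $Q_b$, where $b=l((n+1)l+1)\geq b_0$. Lemma \ref{bez} and Proposition \ref{imm} give $\alpha_k\leq b^n\vol(X)$. Since $l\leq(n+1)m$, the number $b$ is bounded in terms of $n$. So each $X_I$ has a CW model with at most $C'(n)\vol(X)$ cells.

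Suppose that open sets $A$, $B$ and $A\cap B$ have CW models with $a_1$, $a_2$ and $a_3$ cells. Then the double mapping cylinder is a CW model of $A\cup B$ with $a_1+a_2+a_3$ cells. By induction on the number of open sets, $X=\bigcup_jX_{t_j}$ has a CW model with at most $2^{n+1}C'(n)\vol(X)$ cells. This proves (ii).
\end{proof}

\subsubsection*{Proof of Corollary \ref{cor}}

\begin{proof}
A strongly Carath\'eodory hyperbolic manifold is Stein and carries a smooth bounded strictly plurisubharmonic function \cite[Theorem 0.1 and Corollary 1.4]{WY}. A bounded pseudoconvex domain is Stein and carries the function $|z|^2$. In both cases $X$ is Lang hyperbolic by Proposition \ref{langhyp}, so Theorems \ref{emb} and \ref{main} apply.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{proposition}\label{ex}
Theorem \ref{main}(i) fails for Lang hyperbolic manifolds whose universal covering is only assumed to be Carath\'eodory hyperbolic. It also fails for smooth affine surfaces of log-general type.
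\end{proposition}

\begin{proof}
Remove $k$ points from a compact ball quotient of dimension at least two. The universal covering of the result is an open subset of the ball, so Proposition \ref{langhyp} applies. The volume does not depend on $k$, while the Euler characteristic drops by $k$.

For the second statement we use a standard source of accumulation points of volumes, cf. \cite{AL}. Take five general lines in $\bP^2$. Blow up the intersection of the first two with coprime weights $(p,q)$ with respect to these lines. Let $Y$ be the resulting surface, $E$ the exceptional curve, $H$ the pull-back of a line, and $D'$ the strict transform of the five lines. Then $E^2=-1/(pq)$, and the first two lines have strict transforms $H-pE$ and $H-qE$.

The singular points of $Y$ lie on $D'$, and $D'$ is the support of an ample divisor. So $X_{p,q}=Y-D'$ is smooth and affine. The pair $(Y,D')$ is lc, and
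\[
K_Y+D'\sim_{\bQ}2H-E=\tfrac1p(H-pE)+\big(2-\tfrac1p\big)H.
\]
This divisor is nef, since $(2H-E)\cdot(H-pE)=2-1/q>0$. Therefore $\vol(X_{p,q})=4-1/(pq)$, which takes infinitely many values below $4$. These surfaces are not Lang hyperbolic, as they contain $E-D'\cong\bC^*$.
\end{proof}

\end{document}
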